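\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\HH{{\mathbb H}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\CC{\mathcal{C}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\H{\mathcal{H}}
\def\K{\mathcal{K}}
\def\O{\mathcal{O}}
\def\QQ{\mathcal{Q}}
\def\RR{\mathcal{R}}
\def\Xh{\widehat X}
\def\rat{\dashrightarrow}
\def\ratquot{/ \hskip-2.5pt /}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
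\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Rational quotients of submanifolds with ample normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a submanifold with ample normal bundle of a complex projective
manifold $X$, covered by curves of a family of rational curves on $X$.
We compare the rational quotients of $Y$ and of $X$. For an unsplit family
they are birational as soon as $\codim Y\le\dim Y-2$, with no assumption on
N\'eron--Severi spaces. For a family that may split, we show that the map
between the quotients has rationally connected fibers, provided that the
fibration of $Y$ is proper and equidimensional in codimension one and has
fibers of dimension at least $\codim Y$. Both bounds are optimal. These results
strengthen one case of a theorem of Beltrametti, de Fernex and Lanteri, and
correct and extend the other.
\end{abstract}

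\maketitle

\section*{Introduction}

An irreducible family $V$ of rational curves on a complex projective manifold
$X$ defines an almost holomorphic map $\phi\colon X\rat X\ratquot_V$, which
contracts the chains formed by the curves of $V$ and by their limits. Suppose that
the curves of $V$ lying in a submanifold $Y\subset X$ sweep out a dense subset of
$Y$, and let $V_Y$ be the restriction of the family to $Y$. When the normal bundle
of $Y$ is ample, Beltrametti, de Fernex and Lanteri \cite{BdFL} constructed a
commutative diagram
\begin{equation}\label{eq:diagram}
\vcenter{\xymatrix{
Y \ar@{-->}[d]_{\pi} \ar@{^{(}->}[r] & X \ar@{-->}[d]^{\phi} \\
Y\ratquot_{V_Y} \ar[r]^\delta & X\ratquot_V
}}
\end{equation}
with $\delta$ surjective. The fibration of $X$ is an extension of that of $Y$
precisely when $\delta$ is birational.

The main theorem of \cite{BdFL} (Theorem~3.6 there) asserts that $\delta$ is
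generically finite if $N^1(X)\to N^1(Y)$ is surjective and either $V$ is unsplit
or $\codim_XY<\dim Y-\dim Y\ratquot_{V_Y}$. Zero loci of sections of ample vector
bundles had been considered by Occhetta \cite{Occ}. Later de Fernex and Lau
\cite{dFL2} observed that generic finiteness implies birationality if $Y$ is ample
in the sense of Ottem \cite{Ottem}, which is a stronger and global condition.

We assume only that the normal bundle is ample. Our first result settles the
unsplit case.

\begin{theoremalpha}\label{thm:A}
Let $Y\subset X$ have ample normal bundle, and assume that $V$ is unsplit.
\begin{enumerate}
\item[(a)] If $\codim_XY\le\dim Y-2$, then $\delta$ is birational.
\item[(b)] If $\codim_XY\le\dim Y$, then the general fiber of $\delta$ is
irreducible. If moreover $N^1(X)\to N^1(Y)$ is surjective, then $\delta$ is
birational.
\end{enumerate}
\end{theoremalpha}

Part (a) has no hypothesis on $N^1$, and neither part restricts the dimension of
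the fibers of $\pi$. Both inequalities are optimal in every dimension
$\dim Y\ge3$ (see Examples~\ref{eg:K3} and~\ref{eg:etale}).

The second case of the theorem of \cite{BdFL} does not hold as stated: it fails
already for a divisor $\P^m\times\P^1$ (see Example~\ref{eg:cone}). We prove a
replacement, which also covers the case where the inequality becomes an equality.
We call $\pi$ {\it tame} if it is proper and equidimensional away from a subset of
codimension two in $Y$ (see Definition~\ref{def:tame}). This is a condition on $Y$
alone, and it puts no restriction on the singularities of the fibers. It holds if
$\pi$ is a morphism contracting no divisor, for instance an extremal Mori
contraction. It also holds if $V_Y$ is unsplit on $Y$, whether or not $\pi$ is a
morphism.

\begin{theoremalpha}\label{thm:B}
Let $Y\subset X$ have ample normal bundle, assume that $\pi$ is tame, and let
$m=\dim Y-\dim Y\ratquot_{V_Y}$.
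\begin{enumerate}
\item[(a)] If $\codim_XY\le\dim Y$, then the general fiber of $\delta$ is
irreducible.
\item[(b)] If $\codim_XY\le m$, then the general fiber of $\delta$ is rationally
connected. In particular, $\delta$ is birational if $Y\ratquot_{V_Y}$ is not
uniruled.
\item[(c)] If $\codim_XY<m$, then $\pi$ extends to a rational map
$X\rat Y\ratquot_{V_Y}$ that is regular along the general fiber of $\pi$. The map
$\delta$ is birational if and only if this extension is almost holomorphic.
\end{enumerate}
\end{theoremalpha}

The three bounds are again optimal. For instance, if $\codim_XY=m+1$, then every
smooth hypersurface of a projective space occurs as a fiber of $\delta$ (see
Example~\ref{eg:product}). Parts (b) and (c) come from a theorem on tame fibrations
with arbitrary fibers (see Theorem~\ref{thm:tame}), which is false for almost
holomorphic fibrations in general (see Example~\ref{eg:wild}). For rational
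quotients that are not tame we do not know whether (b) and (c) hold. What we prove
for them is that, in the range of (b), the general fiber of $\delta$ is irreducible
and has no holomorphic forms of positive degree (see Proposition~\ref{prop:forms}).

As an application, we sharpen the extension theorem for Mori contractions
\cite[Theorem~4.1]{BdFL}. That theorem assumes $N^1(X)\cong N^1(Y)$, and extends
the contraction up to a finite morphism of the base.

\begin{theoremalpha}\label{thm:C}
Let $Y\subset X$ have ample normal bundle and $\codim_XY\le\dim Y-2$. Let
$\pi\colon Y\to Z$ be an extremal Mori contraction of fiber type. Suppose that some
irreducible covering family of rational curves contracted by $\pi$ generates an
unsplit family on $X$. Then $\pi$ is the restriction of an extremal Mori
contraction $X\to Z$.
\end{theoremalpha}

The proofs take place on the formal completion of $X$ along $Y$. Section~2 derives
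the tools from a K\"unneth formula. In Section~3 we determine which functions on
the base of a fibration extend to $X$. The three theorems are proved in Section~4,
and the examples are given in Section~5.

\section{Conventions and notation}

All varieties are defined over $\C$. Throughout, $X$ is a projective manifold of
dimension $n$ with a very ample line bundle $\O(1)$, and $Y\subset X$ is a
submanifold of dimension $d\ge1$ and codimension $r\ge1$ whose normal bundle $N$ is
ample. We write $I$ for the ideal of $Y$ and $\Xh$ for the formal completion of $X$
along $Y$, so that $I^j/I^{j+1}=\Sym^jN^*$. The local rings of $\Xh$ are regular,
and faithfully flat over those of $X$. A {\it formal rational function} on an open
subset of $\Xh$ is locally a quotient of sections of $\O_{\Xh}$. An open subset of a
variety is {\it big} if its complement has codimension at least two. For
$\Q$-twisted bundles $E\langle D\rangle$ we follow \cite[Section~6.2]{Laz}.

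A dominant rational map is {\it almost holomorphic} if it restricts to a proper
morphism between dense open subsets. A {\it fibration} is an almost holomorphic map
whose general fiber is connected and of positive dimension. Its target matters only
up to birational equivalence.

Our terminology on rational curves is that of \cite[Section~2]{BdFL}. In particular,
an irreducible family is a component of the scheme of morphisms from $\P^1$ that are
birational onto their images, and it is {\it unsplit} if its image in the Chow
variety is closed.

\section{Formal neighborhoods of submanifolds with ample normal bundle}

In this section $Y$ has pure dimension $d$ but is not assumed to be connected. We
set
$$
b:=d-r=2d-n.
$$
Let $\E$ be a line bundle on $\Xh$, and let $\E_j=\E/I^j\E$. By Serre duality and
the ampleness of $N$, we have $H^p(Y,\E_1\otimes\Sym^jN^*)=0$ for $p<d$ and
$j\gg0$. Hence, as in \cite{Har},
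\begin{equation}\label{eq:finite}
H^p(\Xh,\E)=\varprojlim H^p(\E_j)\quad\text{is finite dimensional for }p<d.
\end{equation}

We encode these groups in a complex of quasi-coherent sheaves on $X$. Fix a finite
affine cover of $X$, and denote by $U_\sigma$ the intersections of its members. The
sections of $\E$ over $U_\sigma\cap Y$ form a flat $\O(U_\sigma)$-module. Take the
associated quasi-coherent sheaf on $U_\sigma$ and push it forward to $X$. These
sheaves, with the \v Cech differential, form a bounded complex $\A(\E)$ of flat
quasi-coherent sheaves in nonnegative degrees. We write $\A=\A(\O_{\Xh})$.

If $\G$ is a coherent sheaf on $X$, then the terms of $\A(\E)\otimes\G$ are acyclic,
and their global sections form the \v Cech complex of $\E\otimes\G$ on $\Xh$.
Therefore
\begin{equation}\label{eq:graded}
\H^p(\A(\E)\otimes\G)\ \text{ is the sheaf associated to }\
\bigoplus_t H^p(\Xh,\E\otimes\G(t)).
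\end{equation}

\begin{prop}\label{prop:kunneth}
For line bundles $\E$ and $\F$ on $\Xh$, multiplication defines a morphism
$\A(\E)\otimes\A(\F)\to\A(\E\otimes\F)$ in the derived category. It is bijective on
$\H^p$ for $p<b$, and injective for $p=b$.
\end{prop}

\begin{proof}
Let $\B$ be the total complex on $X\times X$ constructed in the same way from the
modules
$$
\varprojlim_j\ \Gamma(U_\sigma,\E_j)\otimes_\C\Gamma(U_\tau,\F_j)
$$
on the open sets $U_\sigma\times U_\tau$. These modules are invertible over the
completions along $Y\times Y$, so they are flat. Let $\K$ be the cone of the natural
map $\A(\E)\boxtimes\A(\F)\to\B$.

Twist this map by $\O(t,t)$ and take global sections. By the K\"unneth formula and
the Mittag-Leffler condition, the map induced on $H^i$ is the direct sum, over
$p+q=i$, of the maps
$$
H^p(\Xh,\E(t))\otimes H^q(\Xh,\F(t))\longrightarrow
\varprojlim_j\ H^p(\E_j(t))\otimes H^q(\F_j(t)).
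$$
Such a map is always injective, and it is bijective if one of the two factors on the
left is finite dimensional. By \eqref{eq:finite} this is the case whenever $i<2d$.
As $t$ is arbitrary, we get $\H^i(\K)=0$ for $i<2d$.

The diagonal $\Delta\colon X\to X\times X$ has Tor-dimension $n$, and $\K$ is a
bounded complex of flat sheaves. Thus $\H^i(\Delta^*\K)=0$ for $i<2d-n=b$. Now
$\Delta^*\B$ is the double \v Cech complex built from the sections of $\E\otimes\F$
on the sets $U_\sigma\cap U_\tau$. The augmentation
$\A(\E\otimes\F)\to\Delta^*\B$ is a quasi-isomorphism, because it is so on global
sections after every twist. The assertion follows.
\end{proof}

\begin{lem}\label{lem:cone}
Let $\CC$ be the cone of $\O_X\to\A$. Then $\H^p(\CC)_x=0$ for every $p\le b$ and
every scheme point $x\in X$ whose closure meets $Y$.
\end{lem}

\begin{proof}
The map $\A\otimes\O_X\to\A\otimes\A$ is a section of the multiplication. So
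Proposition~\ref{prop:kunneth} gives
\begin{equation}\label{eq:AC}
\H^p(\A\otimes\CC)=0\quad\text{for }p\le b.
\end{equation}
Suppose that the lemma fails, and choose $p\le b$ minimal. The set of points under
consideration is stable under generization, so we may take for $x$ an associated
point of $\H^p(\CC)$. Let $\kappa$ be its residue field. Let $M$ be the Koszul
complex of a regular system of parameters of $\O_{X,x}$, placed in degrees
$0,\dots,c$, so that $M\simeq\kappa[-c]$. By the minimality of $p$, the group
$H^p(M\otimes\CC_x)$ is the socle of $\H^p(\CC)_x$, which is nonzero. Hence
$H^{p-c}(\CC\otimes\kappa)\ne0$.

Let $T$ be the closure of $x$. Since $T$ is integral and meets $Y$, a nonzero
section of $\O_T(t)$ has nonzero completion along $T\cap Y$. By \eqref{eq:graded},
$\O_T$ injects into $\H^0(\A\otimes\O_T)$, and so $H^0(\A\otimes\kappa)\ne0$. The
K\"unneth formula over $\kappa$ now gives
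$$
H^p\big(M\otimes(\A\otimes\CC)_x\big)=H^{p-c}(\A\otimes\CC\otimes\kappa)\ne0.
$$
This contradicts \eqref{eq:AC}, because $M$ consists of free modules in nonnegative
degrees.
\end{proof}

\begin{prop}\label{prop:barth}
The restriction $H^i(X,\C)\to H^i(Y,\C)$ is surjective for $i\le b$. In particular,
$N^1(X)\to N^1(Y)$ is surjective if $b\ge2$.
\end{prop}

\begin{proof}
Derivations extend to completions, so the terms of $\A$ carry compatible integrable
connections, and we can form the de Rham complex $\A\otimes\Omega_X^\bullet$. It maps
to the \v Cech resolution of $\Omega_{\Xh}^\bullet$. For every Zariski open set
$U\supset Y$ we obtain maps
$$
\HH^i(X,\A\otimes\Omega_X^\bullet)\to\HH^i(U,\A\otimes\Omega_X^\bullet)\to
\HH^i(\Xh,\Omega_{\Xh}^\bullet)=H^i(Y,\C),
$$
where the equality is the formal Poincar\'e lemma. The composition is bijective by
the construction of $\A$.

By Lemma~\ref{lem:cone}, for $p\le b$ the sheaf $\H^p(\CC)$ is a union of coherent
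subsheaves whose supports miss $Y$. Therefore
$\varinjlim_U\HH^i(U,\CC\otimes\Omega^\bullet_X)=0$ for $i\le b$. It follows that
each class in $H^i(Y,\C)$ comes from $\HH^i(U,\Omega_U^\bullet)=H^i(U,\C)$ for some
$U$. Since $Y$ is smooth and projective, $H^i(U,\C)$ and $H^i(X,\C)$ have the same
image in $H^i(Y,\C)$ by \cite[Corollaire~3.2.18]{Del}. This proves the first
assertion. The second follows from the Lefschetz theorem on $(1,1)$-classes, since a
surjection of polarizable rational Hodge structures splits.
\end{proof}

\begin{prop}\label{prop:rational}
Assume that $b\ge0$, and let $U\subset Y$ be a big open subset. Then every formal
rational function $f$ on $\Xh|_U$ is a rational function on $X$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:barth}, $Y$ is connected. A general complete intersection
curve $\Gamma\subset Y$ lies in $U$, and its normal bundle in $X$ is ample, being an
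extension of ample bundles. By \cite[Corollary~6.8]{Har}, the formal rational
functions along such a curve form a finite extension of $\C(X)$. Thus $f$ satisfies
an equation $a_0f^e+\dots+a_e=0$ with $a_i\in H^0(X,\O(t))$ and $a_0\ne0$. The
equation holds on all of $U$, as $U$ is connected.

The local rings of $\Xh$ are normal, so $a_0f$ is a regular section of $\O(t)$ on
$\Xh|_U$. It extends to $\Xh$, because the sheaves $\O_X/I^j$ are Cohen--Macaulay.
Lemma~\ref{lem:cone} at the generic point $\eta$ of $X$ shows that
$\C(X)\to\H^0(\A)_\eta$ is surjective. By \eqref{eq:graded}, this means that every
element of $H^0(\Xh,\O(t))$ is a rational section of $\O(t)$.
\end{proof}

\begin{prop}\label{prop:vanishing}
Let $E$ be an ample vector bundle on a projective variety $T$ with $\rk E<\dim T$,
and let $\mu\colon T'\to T$ be a projective resolution. Then
$$
H^1(T',\mu^*\Sym^jE^*)=0\quad\text{for every }j\ge1.
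$$
\end{prop}

\begin{proof}
Suppose first that $T'=T$. Let $|E|$ be the total space of $E$, let $X$ be its
projective completion, and let $Y=T$ be the zero section. Then $b\ge1$. Every line
bundle on $|E|$ is the pull-back of a line bundle $L$ on $T$. Its sections on $\Xh$
extend to $|E|$, since $H^0(T,L\otimes\Sym^lE^*)=0$ for $l\gg0$.

Represent $\alpha\in H^1(T,\Sym^jE^*)$ by a cocycle $(\alpha_{uv})$ of fiberwise
homogeneous polynomials. Let $\E$ be the line bundle on $\Xh$ with transition
functions $\exp(\alpha_{uv})$. We show that $\E$ is algebraic.

Let $P\subset|E|$ be a prime divisor. Over the discrete valuation ring $\O_{X,P}$,
the functor $H^0$ commutes with tensor products of flat complexes in nonnegative
degrees. Hence, by Proposition~\ref{prop:kunneth}, the element $1$ is in the image of
$$
\H^0(\A(\E))_P\otimes\H^0(\A(\E^{-1}))_P\to\H^0(\A)_P.
$$
By \eqref{eq:graded}, there are sections $\sigma_P$ and $\tau_P$ of twists of $\E$
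and $\E^{-1}$ whose product, an algebraic section on $|E|$, does not vanish along $P$.

In particular, we can fix nonzero sections $\sigma$ of $\E(t)$ and $\tau$ of
$\E^{-1}(t)$ for some $t$. For each component $P$ of the divisor of $\sigma\tau$ on
$|E|$, let $e_P$ be the order along $P$ of the rational function
$\sigma/\sigma_P=\sigma\tau_P/\sigma_P\tau_P$. Every local component of the divisor of
$\sigma$ on $\Xh$ is a branch of one of these $P$, and $\sigma_P$ vanishes on no
branch of $P$. So the divisor of $\sigma$ is the completion of $\sum e_PP$. Therefore
$\E$ is the pull-back of a line bundle on $T$, and it is trivial because $\E|_T$ is.
Write $\exp(\alpha_{uv})=g_u/g_v$ with units $g_u$ equal to $1$ on $T$. Taking the
part of degree $j$ of the logarithms, we see that $\alpha=0$.

In the general case we use the covering trick of Kawamata. We may replace $T'$ by a
higher model. Choose an ample $\Q$-divisor $H$ on $T$ such that $E\langle-H\rangle$ is
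ample. By \cite[Proposition~2.61]{KM}, we may assume that $\mu^*H-D$ is ample for an
effective $\Q$-divisor $D$ with simple normal crossing support and
$\lfloor jD\rfloor=0$. Then $\mu^*E\langle-D\rangle$ is ample. Take a finite cover
$\nu\colon T''\to T'$ with $T''$ smooth and $\nu^*D$ integral
\cite[Proposition~4.1.12]{Laz}. Since $\lfloor jD\rfloor=0$, the trace splits the
inclusion $\O_{T'}\to\nu_*\O(j\nu^*D)$. So our group injects into
$H^1\big(T'',\Sym^j(\nu^*\mu^*E(-\nu^*D))^*\big)$, which vanishes by the first case.
\end{proof}

\begin{rmk}
Proposition~\ref{prop:barth} is due to Barth \cite{Bar} for $X=\P^n$; see
\cite{Som2} for homogeneous spaces. The passage from formal to de Rham cohomology
follows Ogus \cite{Ogus}. For $j=1$ and $T$ smooth, Proposition~\ref{prop:vanishing}
is a case of the theorem of Le Potier \cite{LeP}. Reduction to the diagonal is
familiar from \cite{FH}, and the algebraization of formal bundles in small
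codimension goes back to Faltings \cite{Fal}. We have included proofs because we know
of no published reference for arbitrary $X$.
\end{rmk}

\section{Extension of tame fibrations}

From now on $Y$ is connected. Rational curves in the fibers play no role in this
section.

\begin{defi}\label{def:tame}
A fibration $\pi\colon Y\rat Z$ is {\it tame} if, for some normal model $Z$, it
restricts to a proper equidimensional morphism $Y^\circ\to Z^\circ$, where
$Z^\circ\subset Z$ is open and $Y^\circ\subset Y$ is a big open subset.
\end{defi}

Fix a tame fibration with fibers of dimension $m\ge1$. Note that $Y^\circ$ remains
big if $Z^\circ$ is replaced by a big open subset. On $Z^\circ$ we consider the
sheaves
$$
\O_j:=\pi_*\big((\O_X/I^{j+1})|_{Y^\circ}\big)\quad\text{and}\quad
\RR_j:=R^1\pi_*\big(\Sym^jN^*|_{Y^\circ}\big).
$$
For $j\ge1$ we have $\pi_*\Sym^jN^*=0$, as $N$ is ample on the fibers. So there are
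exact sequences
$$
0\to\O_j\to\O_{j-1}\xrightarrow{\ \theta_j\ }\RR_j,
$$
where $\theta_j$ is a derivation. Thus $\O_j$ is the subsheaf of
$\O_0=\O_{Z^\circ}$ formed by the functions that extend to order $j$, and such
extensions are unique.

\begin{lem}\label{lem:torsion}
The sheaves $\RR_j$, for $j\ge1$, are torsion free.
\end{lem}

\begin{proof}
Let $h\ne0$ be a function on an affine open set $Z_1\subset Z^\circ$, and let $D$ be
the divisor of $\pi^*h$. A section of $\RR_j$ on $Z_1$ killed by $h$ comes from a
section $\sigma$ of $\Sym^jN^*\otimes(\O(D)/\O)$. Suppose that $\sigma\ne0$, and let
$P$ be its polar divisor, so that $0<P\le D$. On each component of $P$, the section
$\sigma$ induces a nonzero section of $\Sym^jN^*(P)$.

Take the inverse image of a general complete intersection curve in $Z_1$, and cut it
by $m-1$ general hyperplanes. We obtain a smooth surface, proper over a curve, on
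which $P$ restricts to a nonzero effective divisor supported in fibers. By Zariski's
lemma this divisor has nonpositive square, so one of its components $C$ satisfies
$P\cdot C\le0$. By generality, $\sigma$ induces a nonzero section of
$\Sym^jN^*(P)|_C$. This is impossible, since the dual of this bundle is ample.
\end{proof}

Let $K_j\subset\C(Z)$ be the generic stalk of $\O_j$. It is the kernel of a
derivation on $K_{j-1}$, hence a subfield that is algebraically closed in $K_{j-1}$.
Therefore
$$
K_\infty:=\bigcap_jK_j
$$
is a subfield that is algebraically closed in $\C(Z)$. It contains the restriction of
every rational function on $X$ that is regular along the general fiber of $\pi$. The
converse holds in small codimension.

\begin{prop}\label{prop:extend}
Assume that $r\le d$. Then every $g\in K_\infty$ extends to a unique rational
function $\widetilde g$ on $X$ that is regular along the general fiber of $\pi$. The
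map $g\mapsto\widetilde g$ is a field homomorphism $K_\infty\to\C(X)$.
\end{prop}

\begin{proof}
Let $g\ne0$. By Lemma~\ref{lem:torsion} and induction on $j$, the function $g$ is a
section of every $\O_j$ on its whole domain of regularity in $Z^\circ$. The same holds
for $1/g$. These two domains cover a big open subset of $Z^\circ$, so the formal
extensions of $g$ and $1/g$ define a formal rational function on a big open subset of
$Y$. This is a rational function $\widetilde g$ by Proposition~\ref{prop:rational}. By
faithful flatness, $\widetilde g$ is regular at the points of $Y$ where it is formally
regular. The remaining assertions follow from the uniqueness of formal extensions.
\end{proof}

When $m=r$ the sheaves $\RR_j$ need not vanish, but they are negative.

\begin{lem}\label{lem:negative}
Assume that $m\ge r$. Let $\gamma\colon\Gamma\to Z^\circ$ be a nonconstant morphism
from a smooth projective curve, whose image meets the open set where $\pi$ is smooth
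and $\RR_j$ commutes with base change. If a nonzero vector bundle $\QQ$ on $\Gamma$
has a generically injective map to $\gamma^*\RR_j$, then $\deg\QQ<0$.
\end{lem}

\begin{proof}
Let $T$ be the component of $Y^\circ\times_{Z^\circ}\Gamma$ that dominates $\Gamma$,
and let $F$ be the class of a fiber. Since $T$ is finite over $Y$, the twisted bundle
$N_T\langle-\epsilon F\rangle$ is ample for some rational $\epsilon>0$.

Suppose that $\deg\QQ\ge0$. Then the twist of $\QQ^*$ by a class of degree
$-\epsilon$ is not nef. So there are a finite cover $\Gamma'\to\Gamma$ and a line
subbundle of $\QQ_{\Gamma'}$ of degree greater than $-\epsilon\deg(\Gamma'/\Gamma)$.
After a further cover this subbundle has the form $A^{\otimes j}$, and
$\deg A>-\epsilon\deg(\Gamma'/\Gamma)$. It follows that $N\otimes A$ is ample on the
main component of $T\times_\Gamma\Gamma'$.

Let $T'$ be a resolution of this component, with projection
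$\pi'\colon T'\to\Gamma'$. By base change we get a nonzero map
$A^{\otimes j}\to R^1\pi'_*\Sym^jN^*$. The Leray spectral sequence then gives
$H^1(T',\Sym^j(N\otimes A)^*)\ne0$. As $\dim T'=m+1>r$, this contradicts
Proposition~\ref{prop:vanishing}.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{thm:tame}
Let $\pi\colon Y\rat Z$ be a tame fibration with fibers of dimension $m\ge r$. Let
$\psi\colon Z\rat Z'$ be the rational map defined by $K_\infty\subset\C(Z)$. Then
$\psi\circ\pi$ extends to a rational map $X\rat Z'$ that is regular along the general
fiber of $\pi$. Moreover:
\begin{enumerate}
\item[(a)] if $m>r$, then $\psi$ is birational;
\item[(b)] if $m=r$, then the general fiber of $\psi$ is rationally connected.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion is Proposition~\ref{prop:extend}. If $m>r$, then
Proposition~\ref{prop:vanishing}, applied to a general fiber, shows that every $\RR_j$
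is generically zero. Hence $K_\infty=\C(Z)$, which is (a).

To prove (b), we may assume that $\dim Z>0$, that $Z^\circ$ is smooth, and that $Z$
is a smooth projective compactification of $Z^\circ$. A general complete intersection
curve $\Gamma\subset Y$ lies in $Y^\circ$, and its image avoids any given subset of
codimension two in $Z^\circ$. The class $\pi_*[\Gamma]$ is movable, and we take slopes
with respect to it. Harder--Narasimhan filtrations exist for movable classes, and
minimal slopes are additive in tensor products modulo torsion \cite{GKP}.

Let $\F\subset T_Z$ be the foliation by the fibers of $\psi$. Let $\F^+\subset\F$ be
the part, possibly zero, of its Harder--Narasimhan filtration with positive slopes.
Then $\mu_{\max}(\F/\F^+)\le0$, so the $\O_Z$-linear map $\wedge^2\F^+\to\F/\F^+$
induced by the Lie bracket vanishes. Thus $\F^+$ is a foliation. By
\cite[Theorem~1.1]{CP}, a foliation on a projective manifold with positive minimal
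slope for a movable class has algebraic leaves, and the closure of the general leaf
is rationally connected. So $\F^+$ is the foliation by the fibers of a map
$Z\rat Z^+$ with rationally connected general fiber, and $K_\infty\subset\C(Z^+)$. It
remains to prove the opposite inclusion.

After shrinking $Z^\circ$ to a big open subset, $\F^+$ and $\F$ are subbundles of
$T_{Z^\circ}$. The sheaves $\O_j$ and the maps $\theta_j$ are also defined in the
analytic topology, compatibly with the algebraic ones. We show by induction on $j$
that all local holomorphic first integrals of $\F^+$ are sections of $\O_j$.

Assume this for $j-1$. Locally, choose first integrals $f_1,\dots,f_s$ whose
differentials form a basis of $(T_Z/\F^+)^*$. Any other first integral has the form
$h(f_1,\dots,f_s)$. Substituting local lifts of the $f_i$ into $h$, we find
$$
\theta_j\big(h(f_1,\dots,f_s)\big)=\sum_i\partial_ih(f_1,\dots,f_s)\,\theta_j(f_i).
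$$
Hence there is an $\O$-linear map $\Theta\colon(T_Z/\F^+)^*\to\RR_j$ on $Z^\circ$ such
that $\theta_j(f)=\Theta(df)$ for every first integral $f$. This map is algebraic,
because on a dense Zariski open set the $f_i$ can be taken in $\C(Z^+)$. It kills $dg$
for $g\in K_\infty$, and so it kills $(T_Z/\F)^*$ by Lemma~\ref{lem:torsion}.

The image $\QQ\subset\RR_j$ of $\Theta$ is therefore a torsion free quotient of
$(\F/\F^+)^*$ on $Z^\circ$. Suppose that $\QQ\ne0$. Its dual extends to a subsheaf of
$\F/\F^+$ on $Z$, which has nonpositive degree. For general $\Gamma$, the sheaf $\QQ$
is locally free along $\pi(\Gamma)$. Its pull-back to $\Gamma$ then has nonnegative
degree, and maps generically injectively to the pull-back of $\RR_j$. This contradicts
Lemma~\ref{lem:negative}. Hence $\Theta=0$, and the induction is complete.
\end{proof}

\begin{rmk}
For morphisms defined on an ample divisor, part (a) is due to Sommese
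\cite[Proposition~III]{Som}. The role of a Kodaira-type vanishing in higher
codimension is pointed out in \cite{dFL1}. The idea of reading the obstruction as a
positive subsheaf of $T_Z$ comes from the work of Litt \cite{Litt} on $\P^1$-bundles
that are ample divisors.
\end{rmk}

\section{Extension of rationally connected fibrations and of Mori contractions}

Let $V$ be an irreducible family of rational curves on $X$ whose members contained in
$Y$ sweep out a dense subset of $Y$. We write $Z=Y\ratquot_{V_Y}$ and
$S=X\ratquot_V$, and we let $m$ be the dimension of a general fiber of $\pi$. The
diagram \eqref{eq:diagram} exists with no hypothesis on $N^1$, by
\cite[Theorem~3.1 and Remark~3.2]{BdFL}: a general fiber $G$ of $\phi$ meets $Y$, and
a general fiber of $\pi$ is contained in such a $G$. The variety $G$ is smooth,
projective and rationally connected.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
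The map $\phi$ is regular along the general fiber of $\pi$. Hence
$\C(S)\subset K_\infty$, and the homomorphism $K_\infty\to\C(X)$ of
Proposition~\ref{prop:extend} restricts to $\phi^*$ on $\C(S)$.

(a) If $g\in\C(Z)$ is algebraic over $\C(S)$, then $g\in K_\infty$, and
$\widetilde g\in\C(X)$ is algebraic over $\C(S)$. As $G$ is irreducible, it follows
that $g\in\C(S)$. So $\C(S)$ is algebraically closed in $\C(Z)$.

(b) The map $\delta$ factors as $Z\rat Z'\rat S$, where the first map has rationally
connected general fiber by Theorem~\ref{thm:tame}. The same theorem gives a dominant
map $X\rat Z'$ over $S$. So the general fiber of $Z'\rat S$ is dominated by $G$, and
is rationally connected too. We conclude by \cite[Corollary~1.3]{GHS}.

(c) The extension $\widetilde\pi\colon X\rat Z$ is given by
Theorem~\ref{thm:tame}(a), and $\phi=\delta\circ\widetilde\pi$. If $\delta$ is
birational, then $\widetilde\pi$ is almost holomorphic because $\phi$ is. Conversely,
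suppose that $\widetilde\pi$ is almost holomorphic. It is regular and constant along a
$V$-curve in a general fiber of $\pi$, hence along the general $V$-curve. By
properness, a limit of $V$-curves that meets a general fiber of $\widetilde\pi$ is
contained in that fiber. Thus $\widetilde\pi$ factors through $\phi$, and $\delta$ is
birational.
\end{proof}

The next lemma is essentially \cite[Proposition~1]{BCD}.

\begin{lem}\label{lem:unsplit}
The fibration $\pi_W\colon Y\rat Z_W$ defined by an unsplit covering family $W$ on
$Y$ is tame.
\end{lem}

\begin{proof}
Take for $Z_W$ the normalization of the closure, in the Chow variety of $Y$, of the
set of general fibers. The closure of the graph of $\pi_W$ is then equidimensional
over $Z_W$, and its fibers $F_z\subset Y$ are limits of general fibers. As $W$ is
unsplit, being joined by a chain of at most $\ell$ curves of $W$ is a closed condition
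on pairs of points. For some $\ell$ it holds on the very general fibers, so it holds
on every $F_z$.

Let $\Lambda$ be a linear system without fixed components that defines $\pi_W$, and
let $B$ be its base locus. The degree of $\Lambda$ on $W$-curves is zero, so a
$W$-curve that meets $B$ lies in $B$. Hence each $F_z$ is either contained in $B$ or
disjoint from it, and we can take $Y^\circ=Y\setminus B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $W$ be a covering component of $V_Y$ (see \cite[Lemma~3.5]{BdFL}). It is unsplit
because $V$ is. We have dominant maps $Z_W\rat Z\to S$, and it suffices to prove the
assertions for their composition $\delta_W$. By Lemma~\ref{lem:unsplit}, the proof of
Theorem~\ref{thm:B}(a) applies to $\pi_W$. So the general fiber of $\delta_W$ is
irreducible if $r\le d$.

If $r\le d-2$, then $N^1(X)\to N^1(Y)$ is surjective by
Proposition~\ref{prop:barth}. It remains to see that this surjectivity makes
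$\delta_W$ generically finite, and here we argue as in \cite[Theorem~3.6(a)]{BdFL}.
The class of the linear system $\Lambda$ above is the restriction of a class
$\lambda\in N^1(X)$, which has degree zero on $V$-curves. Since $V$ is unsplit, every
curve in a very general fiber $G$ of $\phi$ is numerically proportional in $X$ to a
$V$-curve \cite[Proposition~IV.3.13.3]{Kol}. So $\Lambda$ has degree zero on all
curves in $Y\cap G$. If $\delta_W$ were not generically finite, then $Y\cap G$ would
contain a curve that is neither contained in $B$ nor contracted by $\pi_W$. On such a
curve $\Lambda$ has positive degree, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The map $N^1(X)\to N^1(Y)$ is surjective by Proposition~\ref{prop:barth}. It is
injective because curves in $Y$ span $N_1(X)$, by
\cite[Lemma~3.4 and Proposition~2.30]{BdFL}. Therefore \cite[Theorem~4.1]{BdFL} gives
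an extremal Mori contraction $\phi\colon X\to S$ and a finite surjective morphism
$\delta\colon Z\to S$ with $\phi|_Y=\delta\circ\pi$.

A prime divisor of $Y$ that does not dominate $Z$ has degree zero on the contracted
ray, so it is the pull-back of a divisor on $Z$. Hence the fibers of excess dimension
fill a subset of codimension at least two, and $\pi$ is tame. As in the proof of
Theorem~\ref{thm:B}(a), $\C(S)$ is algebraically closed in $\C(Z)$. Thus $\delta$ is
birational, and it is an isomorphism because it is finite and $S$ is normal.
\end{proof}

Without tameness we still have the following restriction on $\delta$.

\begin{prop}\label{prop:forms}
Let $Z_0$ be a general fiber of $\delta$, and assume that $e:=\dim Z_0+m-r\ge0$. Then
$Z_0$ is irreducible, and its smooth projective models have no nonzero holomorphic
$p$-forms for $0<p\le e$. In particular, if $r\le m$ and $Z$ has positive geometric
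genus, then $\delta$ is birational.
\end{prop}

\begin{proof}
By generic smoothness, $Y\cap G$ is smooth of pure dimension $\dim Z_0+m$, and its
normal bundle in $G$ is the restriction of $N$. It dominates every component of
$Z_0$. By Proposition~\ref{prop:barth}, it is connected, and its holomorphic $p$-forms
with $p\le e$ come from $G$, which has none for $p>0$. Finally, if $Z$ has positive
geometric genus, then so has $Z_0$ by adjunction.
\end{proof}

\begin{rmk}
In \cite[Remark~3.9]{BdFL}, the step from generic finiteness to birationality is made
for $r<m$, conditionally on a conjecture of Hartshorne.
Proposition~\ref{prop:forms} makes this step for $r\le m$, and
Theorem~\ref{thm:B}(a) makes it for tame $\pi$ in the range $r\le d$. The last
assertion of the proposition should be compared with \cite[Proposition~4]{Occ}, where
$Y$ is the zero locus of a section of an ample vector bundle.
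\end{rmk}

\section{Examples}

In the first three examples $X=\P^l\times T$, the projection $Y\to T$ is smooth, and
the projection $Y\to\P^l$ is finite. Then $N$ is a quotient of the pull-back of
$T_{\P^l}$, so it is ample. We view $\P^a$ as the space of binary forms of degree $a$.
Multiplication gives a finite morphism $\P^a\times\P^c\to\P^{a+c}$, which is a linear
embedding on each factor.

\begin{eg}\label{eg:K3}
There is a smooth threefold $Y_0\subset\P^5$ that is a scroll in lines over a K3
surface $\Sigma$ (see \cite{Otta}). For $s\ge0$, embed $Y=Y_0\times\P^s$ in
$X=\P^{5+s}\times\P^s$ by $(y,f)\mapsto(yf,f)$. Then $d=s+3$ and $r=d-1$. Let $V$ be
the unsplit family of lines in the first factor. Since $\Sigma$ is not uniruled,
$\delta$ is the projection $\Sigma\times\P^s\to\P^s$. So the bound in
Theorem~\ref{thm:A}(a) is optimal.
\end{eg}

\begin{eg}\label{eg:etale}
Let $C'\to C$ be a connected \'etale double cover of a smooth projective curve, and
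let $Y=C'\times\P^{d-1}$ with $d\ge2$. Embed $Y$ as a scroll in a large projective
space. The lines joining points in a common fiber of $Y\to C$ sweep out a set of
dimension at most $2d$. Hence a general projection to $\P^{2d}$ embeds $Y$ in
$X=\P^{2d}\times C$, with $r=d+1$. The family of lines in the first factor is unsplit
and $N^1(X)\cong N^1(Y)$, but $\delta$ is the double cover $C'\to C$. So the bounds in
Theorems~\ref{thm:A}(b) and~\ref{thm:B}(a) are optimal.
\end{eg}

\begin{eg}\label{eg:product}
Let $Z\subset\P^k$ be a positive dimensional submanifold of codimension $c\ge0$. Embed
$Y=Z\times\P^m$ in $X=\P^{k+m}\times\P^m$ by $(z,f)\mapsto(zf,f)$, so that $r=m+c$. Let
$V$ be the family of curves of bidegree $(1,1)$. Then $V_Y$ is the unsplit family of
lines in the fibers of $Y\to Z$. Two general points of $X$ lie on a general
$V$-curve, so $\delta$ maps $Z$ to a point, and no rational map that is regular along
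the general fiber of $\pi$ extends $\pi$. The cases $c=1$ and $c=0$ show that the
bounds in Theorem~\ref{thm:B}(b) and (c) are optimal. For $c=0$ a similar example
appears in \cite{dFL2}.
\end{eg}

\begin{eg}\label{eg:cone}
For $m\ge2$, consider over $\P^m$ the bundles of one-dimensional quotients
$$
Y=\P\big(\O(1)^{\oplus2}\big)\subset X=\P\big(\O\oplus\O(1)^{\oplus2}\big).
$$
Then $Y\cong\P^m\times\P^1$ is a divisor with normal bundle $\O(1,1)$, and
$\Pic(X)\cong\Pic(Y)$. Let $V$ be the family generated by the lines in the fibers of
$Y\to\P^1$. Then $Y\ratquot_{V_Y}=\P^1$ and $r=1<m$. If $\delta$ were generically
finite, then $\phi$ would be an almost holomorphic map onto a curve, hence a morphism.
But the nef cone of $X$ is spanned by the hyperplane class of $\P^m$ and the
tautological class, and both have nonzero square. So $X$ has no morphism onto a curve,
and $\delta$ maps $\P^1$ to a point.

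This contradicts Theorem~3.6(b) of \cite{BdFL}, and Theorem~5.8(a), which is deduced
from it. The extension of $\pi$ is here a pencil whose base locus is the section
$\P(\O)$. Its members are connected to each other by broken limits of $V$-curves,
whereas the argument in \cite{BdFL} uses chains of $V$-curves themselves. Note that
$Y$ misses that section, so it is not ample in the sense used in \cite{dFL2}.
\end{eg}

\begin{eg}\label{eg:wild}
We show that Theorem~\ref{thm:tame}(a) fails without tameness, for $r=1$ and every
$m\ge2$. On $\P^m$, let $L=\O(2)$ and $U=H^0(L)^*$. Let
$x\colon L^{-1}\to U\otimes\O$ be the tautological map, with cokernel $Q$. The bundle
$Q^*(1)$ is globally generated, so $Q^*\otimes L$ is ample.

In the total space of $(U\otimes L^{-1})\oplus L^{-4}$, with coordinates $(\xi,c)$,
consider the submanifold of points $(sx,s^2)$ with $s\in L^{-2}$. Form the affine
deformation to its normal bundle, with parameter $y$. Locally on $\P^m$, after
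choosing a complement to $x$ in $U$, this space has fiber coordinates $y,p,s,g$, with
$p$ in the complement, given by
$$
\xi=sx+yp,\qquad c=s^2+yg.
$$
Let $\C^*$ act with weights $1,2,4$ on $y,\xi,c$, hence with weights $1,1,2,3$ on
$y,p,s,g$. The quotient of the complement of the zero section is a smooth orbifold
$\mathcal X$, fibered in weighted projective spaces over $\P^m$. Its nontrivial
stabilizers occur along two sections. Let $\mathcal Y=\{y=0\}$, a smooth member of
$|\O_{\mathcal X}(1)|$. For $t>0$, the direct image of $\O_{\mathcal Y}(t)$ on $\P^m$
is filtered by the ample bundles $\Sym^a(Q^*\otimes L)\otimes L^{2i+4l}$ with
$a+2i+3l=t$. Hence $\O_{\mathcal Y}(1)$ is ample.

Choose $e$ such that $H=\O_{\mathcal X}(1)\otimes L^e$ is ample. For $t$ sufficiently
divisible, extract $t$-th roots of $m+1$ general sections of $H^t$. These sections
have no common zero with nontrivial stabilizer. The resulting cover $X$ is therefore a
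projective manifold, and the inverse image $Y$ of $\mathcal Y$ is a smooth divisor with
ample normal bundle.

On $\mathcal Y$, the expressions $s$ and $u=2sp-gx$ do not depend on the chosen
complement. They identify $\{s\ne0\}$ with $\P^m\times[U/\pm1]$. So $Y$ carries a
fibration $\pi$ with fibers of dimension $m$, and for a nonzero linear form $\lambda$
on $U$ the function $\lambda(u)^2/s^3$ comes from its base. Along $\{s\neq0\}$, the
section $c$ has a formal square root $\sigma=s+yg/2s+\cdots$. The unique formal
extension of our function is
$$
\frac{4\,\lambda(\xi-\sigma x)^2}{y^2\sigma}
=\frac{4\big(\lambda(\xi)^2+c\,\lambda(x)^2\big)}{y^2\sigma}
-\frac{8\,\lambda(\xi)\lambda(x)}{y^2}.
$$
This is not a rational function, because the divisor of $c=\sigma^2$ on $X$ is nonzero
and reduced. Thus $\pi$ has no rational extension that is regular along its general
fiber. The fibers of $\pi$ are ramified covers of $\P^m$ of large degree, so this
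example does not decide whether tameness is needed in Theorem~\ref{thm:B}.
\end{eg}

\end{document}
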